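# Complexity of Local Tabularity over Transitive Frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how hard it is to tell from its axioms whether a logic of transitive frames is tabular or locally tabular.

We prove that local tabularity of finitely axiomatizable superintuitionistic logics is $\Pi^0_2$-complete. In particular it is undecidable, which answers a question of Maksimova. Equivalently, local finiteness of finitely based varieties of Heyting algebras is $\Pi^0_2$-complete.

For finitely axiomatizable normal extensions of K4, we prove that tabularity and local tabularity are both $\Sigma^0_1$-complete. Above S4, both are known to be decidable.

## 1 Introduction

A propositional logic is easiest to handle when it has only finitely many ways of combining finitely many propositions. Such a logic has the finite model property, and it is decidable if it is finitely axiomatizable. One would like to recognize this situation from the axioms.

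**Tabular and Locally Tabular Logics.** A logic is *tabular* if it is the logic of a finite frame. It is *locally tabular* if, for each $n$, it has finitely many inequivalent formulae in $n$ variables. Intuitionistic logic Int is not locally tabular, while $\mathsf{Int}+(p\to q)\vee(q\to p)$ is locally tabular without being tabular.

**Deciding Properties of Logics.** Many properties of finitely axiomatized logics are undecidable, by work of Thomason, Chagrov and Zakharyaschev. These include tabularity of arbitrary normal modal logics [CZ97, Ch. 17]. Chen and Takahashi recently obtained results of this kind for transitive *tense* logics [CT26].

With one transitive relation and no converse, the known results on our two properties are positive. Tabularity is decidable above Int [Mak72], S4 and GL. Above K4, local tabularity is equivalent to finite depth [Seg71, Mak75], and this is decidable above S4 and GL [CZ97].

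Two cases have resisted these methods; see [CZ97, WZ07].

1. Is local tabularity decidable above Int? This is Maksimova's problem.
2. Is tabularity decidable above K4?

In both cases there are continuum many maximal logics without the property [Mar84, Blo80], so one cannot test against a list. For the first problem, Bezhanishvili and Grigolia asked whether it suffices to look at two variables [BG05]. Hyttinen, Martins, Moraschini and Quadrellaro showed that no fixed number of variables suffices [HMMQ]. This is the closest earlier result of which we are aware. We know of no earlier solution to either problem.

**Transitive Frames.** Our starting point is the analysis of hybrid logic by Mundhenk, Schneider, Schwentick and Weber [MSSW08]. They show that naming states leaves satisfiability over transitive frames decidable, and that being able to return to named states destroys decidability. Their reductions store an arbitrary relation where transitivity cannot alter it, in zig-zags or in the direct-successor relation, and read it back from a spy-point. Spy-points go back to [BS95] and zig-zags to [ABM00].

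We apply this idea to axioms that contain no hybrid operators. The frames of a logic are closed under generated subframes and p-morphic images, so we can rely neither on a fixed spy-point nor on labelling predicates. We therefore use layered frames in which *every* state is a spy-point for everything at least two layers above it, and we manufacture names from the frame itself.

Layered posets in which identifications of states propagate from layer to layer also underlie [HMMQ]. Naming irreflexive states by variable-free formulae and simulating counter machines are standard devices [Blo80, CZ97].

**New Results.** Both questions have a negative answer, and we determine the exact degrees. Table 1 places the results among the known ones.

| finitely axiomatizable extensions of | tabularity | local tabularity |
|---|---|---|
| Int | decidable [Mak72] | **$\Pi^0_2$-complete** (3.1) |
| S4 | decidable [CZ97] | decidable [Mak75] |
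| GL | decidable [Blo80, CZ97] | decidable [CZ97] |
| K4 | **$\Sigma^0_1$-complete** (4.1) | **$\Sigma^0_1$-complete** (4.1) |

*Table 1.* Bold entries are proved here, in the theorems indicated.

**Legend.** Section 2 fixes notation and states the results we quote. Section 3 treats superintuitionistic logics and Section 4 treats extensions of K4. Section 5 concludes.

## 2 Modal and Superintuitionistic Logic

Our general reference is [CZ97].

**Frames.** A state $x$ *sees* $y$ if $xRy$. It sees a set if it sees a member of the set, and otherwise it *misses* the set. We write $\Diamond X$ for the set of states that see $X$.

Until the end of Section 3, frames are reflexive partial orders. The subframe of states seen by $x$ is ${\uparrow}x$, and its members other than $x$ are the *strict successors* of $x$. The *depth* of $x$ is the greatest size of a chain in ${\uparrow}x$. We write $X\parallel Y$ if $X\cap\Diamond Y=Y\cap\Diamond X=\emptyset$.

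**Logics.** We use two standard results.

**Fact 2.1.** *From a modal formula $\varphi$ one can compute an intuitionistic formula $\psi$ that is valid in exactly the same posets without infinite ascending chains.*

Indeed, by the Blok–Esakia theorem [CZ97, §9.6], every normal extension of Grz is axiomatized over Grz by Gödel translations of intuitionistic formulae. Hence $\mathsf{Grz}\oplus\varphi=\mathsf{Grz}\oplus T(\psi)$ for some $\psi$, which can be found by enumerating derivations. The posets in question validate Grz.

**Fact 2.2** ([CZ97, §8.6], [Bez06, §3.1]). *Suppose a superintuitionistic logic $L$ has infinitely many inequivalent formulae in $n$ variables. Then in its canonical model for these variables, the set of states of depth $d$ is finite and nonempty for every $d\ge1$. Each state of finite depth generates a finite frame for $L$.*

**Conditions.** A *term* is built from set variables by Boolean operations and $\Diamond$. Its value in ${\uparrow}g$ is its value in the whole frame, intersected with ${\uparrow}g$. A *condition* is a Boolean combination of statements $t\ne\emptyset$, required to hold for all values of the variables. Inclusions, equations and $X\parallel Y$ have this form.

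The following properties are conditions too, with a fresh variable $x$. We use them only as conclusions.

- $A$ has at most one element: $A\cap x=\emptyset$ or $A\subseteq x$.
- $A'$ is an antichain: $A'\cap\Diamond(A'\cap x)\subseteq x$.
- Each state of $A'$ sees exactly one state of $A$: $A'\subseteq\Diamond A$ and $A'\cap\Diamond(A\cap x)\cap\Diamond(A\setminus x)=\emptyset$.
- Each state of $A$ is seen from $A'$: if $A\cap x\neq\emptyset$, then $A'\cap\Diamond(A\cap x)\ne\emptyset$.
- All states of $A'$ see the same states outside $A\cup A'$: the set $\Diamond(x\setminus(A\cup A'))$ contains $A'$ or is disjoint from it.

We say that $A'$ *depends on* $A$ if the second and fifth properties hold. It is a *copy* of $A$ if the last four hold.

**Counter Machines.** A machine has counters $1,\dots,\kappa$ and finitely many instructions. An instruction leads from one control state to another. It increments a counter, decrements a positive counter, or checks that a counter is zero. A machine is *mortal* if it has no infinite run from any configuration.

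**Fact 2.3** ([KS07]). *Mortality is $\Pi^0_2$-complete.*

We recall the reduction from totality. Given a program, build a machine with counters $n,t$ and some work counters that repeats the following loop: clear the work counters, simulate $t$ steps of the program on input $n$, stop if it halts, and otherwise increment $t$. Each inner loop counts a counter down, so every run stops or reaches the head of the main loop. Thus the machine is mortal iff the program is total.

## 3 Local Tabularity of Superintuitionistic Logics

**Theorem 3.1.** *The set of formulae $\psi$ such that $\mathsf{Int}+\psi$ is locally tabular is $\Pi^0_2$-complete.*

The upper bound is immediate. Local tabularity says that for every $n$, some finite set of formulae contains $\bot$ and the first $n$ variables and is closed under the connectives up to provable equivalence.

For the lower bound, fix a machine $\mathcal M$. We construct a logic that is locally tabular iff $\mathcal M$ is mortal.

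We first describe the idea. A run becomes a frame with one group of layers for each step, and each unit in a counter becomes a *token*. At every step a new token appears. It can be named only by elimination, once all old tokens have names, and its name is needed to carry names into the next step. So finitely many generators yield infinitely many sets only by following a run with finite counter values forever.

### 3.1 The Frame of a Run

A *label* is a triple $(I,i,j)$ consisting of an instruction, a *source* and a *target*. If $I$ acts on counter $k$, its labels are the following, where $1\le i\le\kappa$.

- For an increment: $(I,0,k)$ and all $(I,i,i)$.
- For a decrement: $(I,0,0)$, $(I,k,0)$ and all $(I,i,i)$.
- For a zero check: $(I,0,0)$ and all $(I,i,i)$ with $i\ne k$.

List all labels as $\lambda_1,\dots,\lambda_m$, and put $\ell=m+8$.

Consider an infinite run with instructions $I_0,I_1,\dots$ We define finite sets $T_n$ of labelled tokens. The set $T_n$ has one *old* token of source $i$ for each unit in counter $i$ before step $n$. It also has one *new* token of source $0$. All its tokens get labels of $I_n$. If $I_n$ decrements $k$, exactly one token gets $(I_n,k,0)$, and all other labels are determined by the sources. The old tokens of $T_{n+1}$ are the tokens of $T_n$ with nonzero target, and this target becomes their source.

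The frame $\mathcal F$ consists of disjoint finite layers $H_0,H_1,\dots$ Layer $H_{n\ell+j}$, for $0\le j<\ell$, is *phase* $j$ of *period* $n$. Edges lead from each layer to the preceding one.

Every layer has a *hub* $r$, with edges to the whole preceding layer. Every state except those named $e$ has an edge to the hub of the preceding layer. The other states and edges are given in Table 2, where $T=T_n$. "Namesakes" means that each state has an edge to the state of the same name in the preceding layer, if there is one.

| phase | states besides $r$ | edges to the preceding layer |
|---|---|---|
| $0$ | $T,\ c$ | all, except that $c$ misses $(b,1)$, every token misses $(b,0)$, and every old token $t$ misses $(t,0)$ |
| $1,\ 2$ | $T,\ c$ | namesakes |
| $3$ | $T,\ c,\ e$ | namesakes; from $e$ to all of $T\cup\{c\}$ |
| $4$ | $T,\ c,\ a$ | namesakes; from every token to $e$; from $a$ to all of $T\cup\{c\}$ |
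| $5$ | $T,\ a,\ b$ | namesakes; from $b$ to all of $T\cup\{c\}$ |
| $5+i$, $1\le i\le m$ | $T,\ a,\ b$ | namesakes; from $a$ to the tokens labelled $\lambda_i$ |
| $\ell-2$ | $T,\ a,\ a',\ b$ | namesakes; from $a$ to all old tokens; from $a'$ to $a$ and to all tokens |
| $\ell-1$ | $(T\cup\{b\})\times\{0,1\}$ | from $(x,0)$ to $x$ and $a$; from $(x,1)$ to $x$ and $a'$ |

*Table 2.* One period of $\mathcal F$. No edges leave $H_0$.

A state of $H_h$ sees itself, the endpoints of its edges, and all of $H_0\cup\dots\cup H_{h-2}$. This is a partial order in which every ${\uparrow}x$ is finite. As with a zig-zag, transitivity adds nothing between adjacent layers.

The tokens and $c$ are called *carriers*. For $X\ne\emptyset$, let $\mu(X)$ be the least $h$ such that $X$ meets $H_h$. For nonempty sets,

$$X\parallel Y\ \Rightarrow\ |\mu(X)-\mu(Y)|\le1,\qquad X\subseteq\Diamond Y\setminus Y\ \Rightarrow\ \mu(X)>\mu(Y).\tag{1}$$

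### 3.2 Naming the States of a Period

Put
$$N(x,y)=\Diamond x\setminus(x\cup\Diamond y).$$
If $x,y\subseteq H_h$ and $y\neq\emptyset$, then $N(x,y)$ is the set of states in $H_{h+1}$ that see $x$ and miss $y$. This is our direct-successor operator.

For any sets $p,q$, let $p_1=p$, $q_1=q$, $p_{j+1}=N(p_j,q_j)$ and $q_{j+1}=N(q_j,p_j)$. Put
$$Z=(\Diamond p\cap\Diamond q)\setminus\Diamond(p_2\cup q_2),\qquad W=(\Diamond p_2\cap\Diamond q_2)\setminus\Diamond Z.$$
We call $(p,q)$ a *window* if $W\ne\emptyset$. This and the following definitions make sense in every poset.

**Lemma 3.2.** *The following hold in $\mathcal F$.*

*(a) If $(p,q)$ is a window, then $p_2,q_2$ are disjoint nonempty sets of carriers in phase 2 of one period, and $W$ consists of the state $e$ of that period.*

*(b) Any two disjoint nonempty sets of carriers in phase 1 of one period form a window.*

*Proof.* (a) Both $p_2$ and $q_2$ are nonempty, and they are disjoint by definition. The layer index of a state of $p_2$ is at least $\mu(p)+1$ and at most $\mu(q)+1$. The symmetric statement holds for $q_2$. Hence $\mu(p)=\mu(q)=h$ for some $h$, and $p_2,q_2\subseteq H_{h+1}$.

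The hub of $H_{h+1}$ sees $p$ and $q$. So it lies outside $p_2\cup q_2$ and belongs to $Z$. A state of $W$ sees two distinct states of $H_{h+1}$ and misses this hub. It must be a state $e$ in $H_{h+2}$.

(b) The sets $p_2,q_2$ consist of the namesakes of $p,q$ in phase 2. The state $e$ sees both, so $e\notin Z$. No strict successor of $e$ sees both $p$ and $q$. Hence $e\in W$. ∎

A window determines the following sets:
$$
\begin{aligned}
A_4&=N(W,p_3)\cup N(W,q_3), & a_4&=(\Diamond p_3\cap\Diamond q_3)\setminus\Diamond W,\\
b_5&=(\Diamond p_4\cap\Diamond q_4)\setminus\Diamond a_4, & a_5&=N(a_4,A_4),\\
A_5&=N(A_4,a_4)\setminus b_5. &&
\end{aligned}
$$
For $5\le j\le\ell-3$, let
$$A_{j+1}=N(A_j,a_j),\qquad a_{j+1}=N(a_j,b_j),\qquad b_{j+1}=N(b_j,a_j).$$
Finally, let
$$B_T=N(A_{\ell-2},b_{\ell-2}),\qquad B_b=N(b_{\ell-2},A_{\ell-2}),\qquad B=B_T\cup B_b.$$

In $\mathcal F$, the sets $p_3,q_3,p_4,q_4$ consist of the namesakes of $p_2,q_2$. Reading Table 2 line by line then gives the following values in the period of the window.

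- $A_j$ is the set of all tokens in phase $j$.
- $a_j=\{a\}$ and $b_j=\{b\}$ in phase $j$, except that $a_{\ell-2}=\{a,a'\}$.
- $B_T=T\times\{0,1\}$ and $B_b=\{b\}\times\{0,1\}$.

A *key* for a window is a nonempty $\delta\subseteq A_{\ell-3}$ such that $z=a_{\ell-2}\setminus\Diamond\delta$ is nonempty. Given a key, put
$$A_{\ell-1}=B_T\cap\Diamond z,\qquad b^0=B_b\cap\Diamond z,\qquad b^1=B_b\setminus\Diamond z,$$
$$A^+=N(b^1,b^0),\quad c^+=N(b^0,b^1),\quad p^+=N(A^+,c^+),\quad q^+=N(c^+,A^+).$$

In $\mathcal F$, the only key is the singleton of the new token, and $z=\{a\}$. Hence $A_{\ell-1}=T\times\{0\}$. In the next period, $A^+$ and $p^+$ are the sets of tokens in phases 0 and 1, and $c^+,q^+$ are the corresponding singletons $\{c\}$.

A *stage* is a tuple $\sigma=(p,q,\delta,\delta')$ such that $(p,q)$ is a window with key $\delta$, and $(p^+,q^+)$ is a window with key $\delta'$. A stage of the form $(p^+,q^+,\delta',\delta'')$ *follows* $\sigma$.

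The *blocks* of $\sigma$ are $A_0=A^+$, the sets $A_j=(p^+)_j$ for $j=1,2,3$, and the sets $A_4,\dots,A_{\ell-1}$ determined by $(p^+,q^+)$ and $\delta'$. When we discuss a stage, $a_j$ also refers to $(p^+,q^+)$. For $x\subseteq A_0$, let $x^{(0)}=x$ and $x^{(j+1)}=A_{j+1}\cap\Diamond x^{(j)}$. We use three further notions.

- The set $x$ is *new* if $x^{(\ell-3)}=\delta'$.
- It *has label* $\lambda_i$ if $a_{5+i}\cap\Diamond x^{(4+i)}\ne\emptyset$.
- Given a following stage with first block $A_0'$, we put $x^*=A_0'\setminus\Diamond x^{(\ell-1)}$.

In $\mathcal F$, the set $x$ is new iff it is the singleton of the new token, and it has a label iff one of its members does. For nonempty $x$,

$$x^*=\begin{cases}\{t\}&\text{if }x=\{t\}\text{ and }t\text{ has nonzero target},\\ \emptyset&\text{otherwise.}\end{cases}\tag{2}$$

It remains to obtain a first window. We derive it from a pattern that the frames of Section 3.4 cannot avoid. A *trail* consists of nonempty sets $X_j,P_j,Q_j$, for $0\le j\le4\ell+4$, such that:

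1. consecutive sets satisfy $X_{j-1}=X_j$ or $X_{j-1}\parallel X_j$;
2. $X_{4i+4}\subseteq\Diamond X_{4i}\setminus X_{4i}$ for $0\le i\le\ell$;
3. $P_j\parallel Q_j$ and $X_j\subseteq\Diamond P_j\cap\Diamond Q_j$;
4. no state of $X_j$ sees $(\Diamond P_j\cap\Diamond Q_j)\setminus X_j$.

For $j\ge1$ and $R\in\{P_j,Q_j\}$, the sets $S=R\setminus\Diamond X_{j-1}$ and $S'=X_{j-1}\setminus\Diamond S$ form a *candidate pair*. Note that $S\parallel S'$. If $(S,S')$ and $(V,V')$ are candidate pairs and $D=\Diamond S\cap\Diamond S'$, we call $(V\setminus D,\,V'\setminus D)$ a *derived pair*.

**Lemma 3.3.** *In $\mathcal F$, every trail has a derived pair that is a window with $\mu(W)\le\mu(X_0)+\ell+2$.*

*Proof.* Let $h$ be the least multiple of $\ell$ with $h\ge\mu(X_0)$. By (1), the numbers $\mu(X_j)$ change by at most one at a time, and the last is at least $\mu(X_0)+\ell+1\ge h+2$. So for each $h'\in\{h,h+1\}$ there is a $j$ with $\mu(X_{j-1})=h'$ and $\mu(X_j)=h'+1$. For this $j$ we have $X_{j-1}\parallel X_j$.

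Take $x\in X_j\cap H_{h'+1}$ and $y\in X_{j-1}\cap H_{h'}$, and let $r$ be the hub of $H_{h'}$. Since $x$ misses $y$, both are carriers, and
$${\uparrow}x=\{x,x'\}\cup{\uparrow}r,$$
where $x'$ is the namesake of $x$ in $H_{h'}$.

By clause 4, $r$ misses some $R\in\{P_j,Q_j\}$. By clause 3, $x$ sees $R$ and does not belong to it. Hence $x'\in R$. The resulting candidate pair has $x'$ in its first set and $y$ in its second. Both sets are disjoint from ${\uparrow}r$.

Let $(S,S')$ be this pair for $h'=h$, and let $(V,V')$ be the one for $h'=h+1$. Then $D$ contains all layers from $H_{h+2}$ on. It contains no carrier of $H_{h+1}$, since $S$ and $S'$ would then both meet the chain formed by that carrier and its namesake in $H_h$. Thus $V\setminus D$ and $V'\setminus D$ are disjoint nonempty sets of carriers in $H_{h+1}$. By Lemma 3.2 they form a window with $\mu(W)=h+3$. ∎

### 3.3 The Axiom

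We collect finitely many conditions, computable from $\mathcal M$. Primed blocks belong to a stage that follows the one under discussion.

**(C1)** There are no nonempty $X,Z_0,\dots,Z_3$ with $X\parallel Z_0$, $X\parallel Z_3$ and $Z_{i+1}\subseteq\Diamond Z_i\setminus Z_i$ for $i<3$.

**(C2)** Every trail has a derived pair that is a window.

**(C3)** For every window, with $K=a_{\ell-2}$ and $C=A_{\ell-2}\cup b_{\ell-2}$:

- (a) $K$ depends on $A_{\ell-3}$, and $B$ depends on $C\cup K$;
- (b) $B\ne\emptyset$, and each state of $B$ sees $K$ and exactly one state of $C$;
- (c) each state of $\Diamond B\setminus B$ sees every nonempty set disjoint from $\Diamond B$, and sees $B\cap\Diamond x$ for every nonempty $x\subseteq C$.

**(C4)** For every window and every key for it, $(p^+,q^+)$ is a window.

**(C5)** In every stage, $A_{j+1}$ is a copy of $A_j$ for $0\le j\le\ell-2$.

**(C6)** For two consecutive stages, $A'_0$ depends on $A_{\ell-1}$. For nonempty $x,y\subseteq A_0$, the set $x^*$ has at most one element and is disjoint from every new subset of $A_0'$. If $x\cap y=\emptyset$, it is also disjoint from $y^*$.

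**(C7)** Take the middle one of three consecutive stages. Let $x\subseteq A_0$ be nonempty, and either new or equal to $y^*$ for a nonempty subset $y$ of the first block of the preceding stage. Then $x$ has exactly one label $(I,i,j)$. Moreover, $i=0$ iff $x$ is new, and $j=0$ iff $x^*=\emptyset$. If $j\ne0$, then $x^*$ has a label with source $j$.

**(C8)** In every stage, all labels of $A_0$ belong to the same instruction. If $A_0$ has a label of an instruction $I$ that decrements $k$, then it has the label $(I,k,0)$, and no two disjoint subsets of $A_0$ both have this label. If $A_0$ has a label of $I$ and $A'_0$ has a label of $I'$, then $I'$ starts in the control state where $I$ ends.

Each condition has an *anchor* term and is vacuous if the anchor is empty. The anchor is $X$ for (C1) and $X_0$ for (C2). For the others it is the term $W$ of the first window involved.

We turn the conditions into formulae by letting the current state act as a spy-point. For a condition $\Psi$ with anchor $s$, let $\Psi^\Diamond$ result from replacing each statement $t\ne\emptyset$ by $\Diamond t$. Then $\Psi^\Diamond$ holds at $g$ iff $\Psi$ holds in ${\uparrow}g$ for the given values. With fresh variables $w_j$, put
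$$\mathit{far}_0=\Diamond s,\qquad \mathit{far}_{j+1}=\neg w_j\wedge\Diamond(w_j\wedge \mathit{far}_j).$$
The $w_j$ can be chosen to make $\mathit{far}_k$ true at $g$ iff $k$ strict steps lead from $g$ to a state that sees $s$.

Let $\varphi_{\mathcal M}$ be the conjunction of the formulae $\mathit{far}_{4\ell}\to\Psi^\Diamond$. Let $\psi_{\mathcal M}$ be given by Fact 2.1, and put $L_{\mathcal M}=\mathsf{Int}+\psi_{\mathcal M}$.

**Lemma 3.4.** *The frame $\mathcal F$ of any infinite run validates $L_{\mathcal M}$.*

*Proof.* We first check the conditions in $\mathcal F$ itself, using the values computed in Section 3.2.

(C1) follows from (1), and (C2) from Lemma 3.3. Parts (a) and (b) of (C3) are the last two lines of Table 2. For part (c), the set $\Diamond B\setminus B$ is the union of all later periods. The complement of $\Diamond B$ is ${\uparrow}r$, where $r$ is the hub of phase $\ell-1$. Every state of a later period sees this hub, and none misses both $(x,0)$ and $(x,1)$.

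(C4) follows from Lemma 3.2(b). (C5) and the first sentence of (C6) are read off Table 2. The remaining conditions follow from (2) and the choice of labels.

Now let $\mathit{far}_{4\ell}$ hold at $g\in H_h$. We may assume that all variables denote subsets of ${\uparrow}g$. We have $h\ge\mu(s)+4\ell$, and we must check $\Psi$ in ${\uparrow}g$.

A violation of (C1) in ${\uparrow}g$ would be one in $\mathcal F$. A trail in ${\uparrow}g$ is a trail in $\mathcal F$, and the set $W$ supplied by Lemma 3.3 lies in ${\uparrow}g$. The other conditions involve the period of the anchor and at most three further periods. These periods and all earlier ones lie in ${\uparrow}g$. Only (C3)(c) mentions later states, and it is universal in them. So $\varphi_{\mathcal M}$ is valid in $\mathcal F$, and hence so is $\psi_{\mathcal M}$. ∎

**Lemma 3.5.** *If $\mathcal M$ has an infinite run, then $L_{\mathcal M}$ is not locally tabular.*

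*Proof.* The finitely many singletons of $H_0$ are upsets of $\mathcal F$. Let $\mathcal H$ be the Heyting algebra they generate, and let $\mathcal B$ be its Boolean closure. For upsets $u,v$, the set $\Diamond(u\setminus v)$ is the complement of $u\to v$. So $\mathcal B$ is closed under $\Diamond$.

We show by induction on $n$ that $\mathcal B$ contains the singletons of all carriers in $H_{n\ell}$. Suppose this holds for $n$. Applying $N$ gives a window of period $n$, and hence the sets of tokens in phases $0,\dots,\ell-2$. Following namesakes gives the singleton of each token in these phases. This includes the key, so we also get $A^+$, $c^+$ and each $\{(t,0)\}$.

In $H_{(n+1)\ell}$, the singleton of an old token $t$ is $A^+\setminus\Diamond\{(t,0)\}$. Removing these finitely many singletons from $A^+$ leaves the new token. This completes the induction.

Thus $\mathcal B$ is infinite, and so is $\mathcal H$. By Lemma 3.4, $\mathcal H$ validates $L_{\mathcal M}$. ∎

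### 3.4 Recovering a Run from a Frame

Assume that $L_{\mathcal M}$ is not locally tabular, and take the model of Fact 2.2. By König's lemma it has states $g_1,g_2,\dots$ such that $g_d$ has depth $d$ and $g_{d+1}$ sees $g_d$. Let $\mathcal G=\bigcup_d{\uparrow}g_d$. This frame validates $\psi_{\mathcal M}$ and therefore $\varphi_{\mathcal M}$.

The conditions (C1)–(C8) hold in $\mathcal G$. Indeed, take values for which the anchor is nonempty. For large $d$, the state $g_d$ sees every nonempty term tested in $\Psi$, and $\mathit{far}_{4\ell}$ can be made true at it. Then $\Psi^\Diamond$ at $g_d$ says exactly that $\Psi$ holds in $\mathcal G$.

The set of variables true at $g_d$ decreases with $d$, so it is constant from some $d_0$ on. Let $\Omega$ be the set of states of $\mathcal G$ that have $g_{d_0}$ as a strict successor. They all satisfy the same variables as $g_{d_0}$. The subsets of $\Omega$ are closed under $\cap$, $\cup$, $\setminus$ and $\Diamond$.

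**Lemma 3.6.** *The following hold in $\mathcal G$.*

*(a) Distinct states of $\Omega$ have distinct sets of strict successors. Each state of $\Omega$ has at least two immediate successors.*

*(b) There is no nonempty $Y\subseteq\Omega$ such that every state of $Y$ sees every state outside $Y$.*

*(c) The depths of incomparable states differ by at most 2. Hence antichains are finite, and $\Omega$ contains all states of depth at least $d_0+3$.*

*Proof.* (a) Consider two states that satisfy the same variables. Suppose they have the same strict successors, or one is the only immediate successor of the other. By induction on formulae, they then satisfy the same formulae. Distinct states of a canonical model do not.

(b) Such a $Y$ is closed under predecessors, by antisymmetry, and so it is infinite. A maximal state of $Y$ has exactly the states outside $Y$ as its strict successors. By (a) there is only one maximal state $v$. Then a maximal state of $Y\setminus\{v\}$ has $v$ as its only immediate successor, contradicting (a).

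(c) Suppose $x$ and $y$ are incomparable and the depth of $x$ exceeds that of $y$ by at least 3. Three strict steps lead from $x$ to a state of depth at least that of $y$. This state is also incomparable with $y$, contradicting (C1). ∎

We will use (a) in the following form: *if $A'\subseteq\Omega$ depends on $A$, then distinct states of $A'$ see different subsets of $A$.*

**Lemma 3.7.** *There is a window $(p,q)$ in $\mathcal G$ with $p,q\subseteq\Omega$.*

*Proof.* Let $d$ be large. Apply Lemma 3.6(b) to the states of depth greater than $d$. One of them, $x$, misses a state $y$ of depth at most $d$. Passing to a successor, we may assume that $x$ has depth $d+1$. Let $x'$ be a successor of $x$ of depth $d$. Then $y$ is incomparable with both $x$ and $x'$. So in the sequence
$$g_d,\ x',\ y,\ x,\ g_{d+1},$$
neighbours are equal or incomparable.

Concatenate these sequences for $\ell+1$ consecutive values of $d$, and let the $X_j$ be the singletons of their members. Let $P_j,Q_j$ be the singletons of two immediate successors of the member of $X_j$. This is a trail.

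By Lemma 3.6(c), $y$ has depth at least $d-1$. The immediate successors of a state are pairwise incomparable, so their depths are at most 3 below its own. Hence for large $d$ all sets of the trail lie in $\Omega$. So do all derived pairs, and (C2) applies. ∎

**Lemma 3.8.** *Every window with $p,q\subseteq\Omega$ has a key that is a singleton.*

*Proof.* We use (C3). If $K$ has two states, then one of them misses a state of $A_{\ell-3}$. The singleton of that state is a key.

Otherwise $K$ is a singleton, seen by all of $B$. A state of $B$ is then determined by the unique state of $C$ that it sees. So every singleton in $B$ has the form $B\cap\Diamond\{x\}$ with $x\in C$. By (C3)(c), every state of $Y=\Diamond B\setminus B$ sees every state outside $Y$.

The set $Y$ is nonempty, because $B$ is a nonempty antichain and every state of $\mathcal G$ has a strict predecessor. This contradicts Lemma 3.6(b). ∎

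**Lemma 3.9.** *The machine $\mathcal M$ has an infinite run.*

*Proof.* Lemmas 3.7 and 3.8 and (C4) give consecutive stages $\sigma_0,\sigma_1,\dots$ inside $\Omega$, all with singleton keys. Let $U_n$ be the block $A_0$ of $\sigma_n$.

By (C5) and Lemma 3.6(a), seeing is a bijection from $A_{j+1}$ to $A_j$ in each stage. This has three consequences.

- The set $U_n$ is finite, since $A_1$ is an antichain.
- As $t$ ranges over $U_n$, the sets $\{t\}^{(j)}$ range over all singletons of $A_j$.
- Exactly one state of $U_n$ is new.

By (C6), the new state of $U_{n+1}$ lies in no $\{t\}^*$ with $t\in U_n$. So it sees every state of the last block of $\sigma_n$. Since $U_{n+1}$ depends on that block, each of its other states misses a member of the block. By (C6) again, each of these states is the only element of $\{t\}^*$ for exactly one $t\in U_n$.

Hence, for $n\ge1$, (C7) applies to every singleton of $U_n$. Each state of $U_n$ has exactly one label, and only the new state has source $0$. Moreover, $t\mapsto\{t\}^*$ induces a bijection between the states of $U_n$ with target $j$ and the states of $U_{n+1}$ with source $j$, for every $j\ge1$.

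Let $v_n(i)$ be the number of states of $U_n$ with source $i$. Then $v_{n+1}(i)$ is the number of states of $U_n$ with target $i$. By (C8), all labels in $U_n$ belong to one instruction $I_n$, acting on some counter $k$.

- If $I_n$ is an increment, the new state has target $k$, and all other states have equal source and target.
- If $I_n$ is a decrement, exactly one state has source $k$ and target $0$, by (C8). All others have equal source and target.
- If $I_n$ is a zero check, no state has source $k$, and all states have equal source and target.

In each case $I_n$ transforms $v_n$ into $v_{n+1}$. The control states match by (C8). So $I_1,I_2,\dots$ is an infinite run. ∎

By Lemmas 3.5 and 3.9, $L_{\mathcal M}$ is locally tabular iff $\mathcal M$ is mortal. With Fact 2.3, this proves Theorem 3.1.

The theorem also shows that the number of variables needed to detect a failure of local tabularity, unbounded by [HMMQ], cannot even be estimated from the axiom.

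**Corollary 3.10.** *There is no computable $f$ such that $\mathsf{Int}+\psi$ is locally tabular whenever it has finitely many inequivalent formulae in $f(\psi)$ variables.*

*Proof.* Otherwise local tabularity would be $\Sigma^0_1$. ∎

## 4 Tabularity of Transitive Modal Logics

Frames are now transitive and may have irreflexive states. Such states are much easier to name, and the argument becomes shorter.

**Theorem 4.1.** *Tabularity and local tabularity of the logics $\mathsf{K4}\oplus\varphi$ are $\Sigma^0_1$-complete.*

*Proof.* Each property holds iff the logic contains a member of a fixed computable sequence of formulae, bounding the size or the depth of rooted frames [CZ97, Ch. 12]. So both are $\Sigma^0_1$.

Consider tiles $1,\dots,m$ with horizontal and vertical matching relations $\mathit{Hor}$ and $\mathit{Ver}$. Non-existence of a tiling of $\mathbb N^2$ is $\Sigma^0_1$-complete [Ber66]. If there is no tiling, then some finite square has none. We construct a logic that is tabular if there is no tiling, and not locally tabular otherwise.

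Write $\Diamond^+\alpha$ for $\alpha\vee\Diamond\alpha$. Define operations on formulae by
$$\nu\alpha=\alpha\wedge\neg\Diamond\alpha,\qquad \mathsf s\alpha=\Diamond\alpha\wedge\neg\Diamond\Diamond\alpha,\qquad \mathsf l\alpha=\Diamond\Diamond\alpha\wedge\neg\Diamond\mathsf s\alpha,$$
$$\mathsf j\alpha=\nu(\Diamond\mathsf l\alpha\wedge\neg\mathsf l\alpha),\qquad \mathsf c_t\alpha=\Diamond^+(\mathsf{js}\alpha\wedge\mathsf s^{2t+2}\alpha),\qquad \mathsf c\alpha=\bigvee_{t=1}^m\mathsf c_t\alpha.$$
Put $\iota=\nu p$, $h_n=\mathsf s^n\Box\bot$ and $e=2m+4$. The formula $\iota$ will serve as a nominal, and $\Diamond^+(\iota\wedge\alpha)$ as the jump to it from a spy-point.

Let $L$ extend K4 by the following axioms.

1. $h_0\vee\Diamond h_0$.
2. $\neg\big(\Diamond^+(\theta\wedge q)\wedge\Diamond^+(\theta\wedge\neg q)\big)$ for $\theta\in\{\iota,\mathsf l\iota\}$.
3. $\Diamond^+h_e\to\mathsf ch_0\wedge\Diamond^+(\mathsf jh_0\wedge h_2)$.
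4. $\mathsf c\iota\wedge\Diamond^+\mathsf s^e\iota\to\mathsf{cs}^2\iota$.
5. $\mathsf c\iota\wedge\Diamond^+\mathsf s^4\mathsf j\iota\to\Diamond^+\big(\mathsf{js}^2\iota\wedge(\mathsf s^2\mathsf j\iota\vee\mathsf s^4\mathsf j\iota)\big)$.
6. $\mathsf c\iota\wedge\Diamond^+\mathsf s^2\mathsf{jj}\iota\to\Diamond^+(\mathsf s^2\mathsf{jj}\iota\wedge\mathsf{js}^2\mathsf j\iota)$.
7. $\neg(\mathsf c_t\iota\wedge\mathsf c_{t'}\mathsf j\iota)$ for $(t,t')\notin \mathit{Hor}$, and $\neg(\mathsf c_t\iota\wedge\mathsf c_{t'}\mathsf s^2\mathsf j\iota)$ for $(t,t')\notin \mathit{Ver}$.

**Suppose there is a tiling.** Give the cell $(x,y)$ the number $\frac12(x+y)(x+y+1)+y$. Let $\tau(k)$ be the tile on cell $k$, and let $g(k)$ be its right neighbour. Its upper neighbour is then $g(k)+1$, and
$$g(0)=1,\qquad g(k+1)-g(k)\in\{1,2\},\qquad g(g(k)+1)=g(g(k))+1.\tag{3}$$
Put $\beta(2k)=2g(k)$ and $\beta(2k+1)=2k+2\tau(k)+2$. Then $\beta(i)$ is even and at least $i+2$.

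Take irreflexive states $u_i$ and reflexive states $v_i$, for $i\in\mathbb N$. Let the accessibility relation be the transitive closure of
$$u_{i+1}\to u_i,\qquad v_i\to v_i,\qquad v_i\to u_i,\qquad u_{\beta(i)}\to v_i.$$
If $\alpha$ denotes $\{u_i\}$, then $\mathsf s\alpha$, $\mathsf l\alpha$ and $\mathsf j\alpha$ denote $\{u_{i+1}\}$, $\{v_i\}$ and $\{u_{\beta(i)}\}$. If $\alpha$ denotes $\emptyset$, so do they. In particular, $h_n$ denotes $\{u_n\}$.

The formula $\iota$ holds only at irreflexive states, and these form a chain. So it denotes $\emptyset$ or some $\{u_i\}$. In the latter case $\mathsf c_t\iota$ is false everywhere unless $i=2k$ and $t=\tau(k)$. Then it holds exactly at $u_{i+2t+2}$ and at the states that see it.

Axioms 1, 2 and 4 are now immediate. Axioms 3, 5 and 6 follow from (3), and axiom 7 holds because $\tau$ is a tiling. The variable-free formulae $h_n$ are therefore pairwise inequivalent in $L$, and $L$ is not locally tabular.

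**Suppose the $r\times r$ square has no tiling.** Put $n=2^{2r+1}$ and $n'=4n+e$. Take a point-generated submodel of the canonical model of $L$.

Each $h_i$ and each $\mathsf j\alpha$ is equivalent to its image under $\nu$. Distinct states are separated by formulae. So by axiom 2, each of $h_i$, $\mathsf lh_i$ and $\mathsf j\alpha$ holds at no more than one state.

Assume that $h_{n'}$ holds somewhere. Then $h_0,\dots,h_{n'}$ denote distinct singletons. By axioms 3–5 and induction on $k\le n$, we obtain two facts.

- The formula $\mathsf c_{\tau(k)}h_{2k}$ holds at the root for some tile $\tau(k)$.
- The formula $\mathsf jh_{2k}$ denotes the same singleton as $h_{2g(k)}$ for some $g(k)\le2k+1$.

The choice of $n'$ ensures that the premises of these axioms hold at each step.

Put $g'(k)=g(k)+1$. Whenever $k\le n$ and $g'(k)\le n$, axiom 6 gives $g(g'(k))=g'(g(k))$. Axiom 7 then gives $(\tau(k),\tau(g(k)))\in \mathit{Hor}$ and $(\tau(k),\tau(g'(k)))\in \mathit{Ver}$. Any $d\le2r$ applications of $g$ and $g'$ lead from $0$ to a number at most $2^{d+1}-2$. Hence $(x,y)\mapsto\tau(g^x(g'^{\,y}(0)))$ tiles the square, a contradiction.

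So $h_{n'}$ is false everywhere. By definition, $\Diamond h_i$ implies $h_{i+1}\vee\mathsf lh_i\vee\Diamond h_{i+1}$. With axiom 1, it follows that every state satisfies $h_i$ or $\mathsf lh_i$ for some $i<n'$. The submodel thus has at most $2n'$ states.

Every subset of this submodel is definable, so its frame validates $L$. Hence $L$ is the logic of finitely many finite frames, and so of their disjoint union. It is tabular. ∎

## 5 Conclusion

We have carried the combination of names, spy-points and direct successors from hybrid satisfiability over to the finiteness properties of propositional logics.

Above Int, local tabularity is $\Pi^0_2$-complete. Neither the property nor its failure has a recursively enumerable criterion. The main step was a frame in which names pass from one period to the next only when every token has been named.

Above K4, tabularity and local tabularity are $\Sigma^0_1$-complete. The frames in this reduction mix reflexive and irreflexive states, and the decidability results for S4 and GL show that some such mixture is needed.

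The frames of Section 3 have no common bound on their width. Our reduction therefore says nothing about local tabularity of superintuitionistic logics of a fixed finite width.

## References

[ABM00] C. Areces, P. Blackburn, M. Marx. The computational complexity of hybrid temporal logics. *Logic Journal of the IGPL* 8, 2000.

[Ber66] R. Berger. *The undecidability of the domino problem.* Memoirs of the AMS 66, 1966.

[Bez06] N. Bezhanishvili. *Lattices of intermediate and cylindric modal logics.* PhD thesis, University of Amsterdam, 2006.

[BG05] G. Bezhanishvili, R. Grigolia. Locally finite varieties of Heyting algebras. *Algebra Universalis* 54, 2005.

[Blo80] W. J. Blok. Pretabular varieties of modal algebras. *Studia Logica* 39, 1980.

[BS95] P. Blackburn, J. Seligman. Hybrid languages. *Journal of Logic, Language and Information* 4, 1995.

[CT26] Q. Chen, T. Takahashi. Most properties are undecidable for transitive tense logics. arXiv:2606.31863, 2026.

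[CZ97] A. Chagrov, M. Zakharyaschev. *Modal Logic.* Oxford University Press, 1997.

[HMMQ] T. Hyttinen, M. Martins, T. Moraschini, D. E. Quadrellaro. Strictly $n$-finite varieties of Heyting algebras. *Journal of Symbolic Logic.*

[KS07] S. A. Kurtz, J. Simon. The undecidability of the generalized Collatz problem. *Proc. TAMC*, LNCS 4484, 2007.

[Mak72] L. L. Maksimova. Pretabular superintuitionistic logics. *Algebra and Logic* 11, 1972.

[Mak75] L. L. Maksimova. Modal logics of finite slices. *Algebra and Logic* 14, 1975.

[Mar84] S. I. Mardaev. The number of prelocally tabular superintuitionistic propositional logics. *Algebra and Logic* 23, 1984.

[MSSW08] M. Mundhenk, T. Schneider, T. Schwentick, V. Weber. Complexity of hybrid logics over transitive frames. arXiv preprint, 2008.

[Seg71] K. Segerberg. *An Essay in Classical Modal Logic.* Uppsala, 1971.

[WZ07] F. Wolter, M. Zakharyaschev. Modal decision problems. In *Handbook of Modal Logic*, Elsevier, 2007.
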